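# Pseudorandom Unitaries from Structurally Random Matrices: The Exact Number of Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structurally random matrix applies a random diagonal matrix and then a fixed fast transform. Ji, Liu and Song conjectured that a constant number of such layers yields a pseudorandom unitary, and Gulati, Khurana and Tomer recently proved this with five layers. We determine the exact number. Three layers are necessary and sufficient against adaptive forward queries. Four are necessary and sufficient when the inverse is also available, and four also withstand conjugate, transpose and controlled queries. In dimension $N$, the advantage of $t$ queries is $O(t^{5/2}/\sqrt N)$. The results hold for the Fourier transform of every finite abelian group, with phases drawn from the $q$th roots of unity for any $q\ge3$.

## I. Introduction

Haar-random unitaries are a standard model in quantum cryptography and many-body physics, but implementing one on $n$ qubits takes exponentially many gates. A *pseudorandom unitary* (PRU) [2] is an efficiently implementable keyed family that no efficient algorithm can distinguish from a Haar unitary by querying it. A *strong* PRU also resists queries to the inverse [4] and, in the most demanding version, to the conjugate and the transpose [5].

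**Definition I.1.** A *$t$-query algorithm* $\mathcal A$ has a query register $\mathbb C^N$, a type register and an arbitrary workspace. It alternates fixed unitaries $A_0,\dots,A_t$ with $t$ queries, and then measures a projector $\Pi_{\rm acc}$. Controlled on the type register, a query applies one of $I,U,\bar U,U^T,U^\dagger$. The algorithm is *forward* if only $I,U,\bar U$ are available.

Let $p(\mathcal A;U)$ be the acceptance probability, averaged over the random unitary $U$, and set
$$\mathrm{Adv}^{\rm str}_t(U)=\sup_{\mathcal A}|p(\mathcal A;U)-p(\mathcal A;\mathrm{Haar})|.$$
The same supremum over forward algorithms is denoted $\mathrm{Adv}^{\rm fwd}_t(U)$.

One family of constructions combines a permutation, a phase function and random Clifford circuits [3]. Ma and Huang [4] proved its adaptive security and obtained the first strong PRUs. Later work replaced the permutation by a Feistel network [5] and, for forward queries, removed the phase function [6].

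An older and simpler candidate uses only random diagonal phases and Hadamard transforms. Ji, Liu and Song [2, Section 6.2] conjectured that constantly many alternating layers form a PRU. Gulati, Khurana and Tomer [7] proved this with five phase layers.

For classical Feistel networks the exact answer is known: three rounds give a pseudorandom permutation, and inverse queries require a fourth [8]. This paper settles the corresponding question for the Ji–Liu–Song construction. To our knowledge, adaptive security with fewer than five layers was not known in either query model.

## II. Pseudorandom Unitaries with Structurally Random Matrices

### A. Overview

We seek a construction with the following features:

- *Security:* it withstands adaptive queries of all four types.
- *Fewest layers:* removing one layer allows an efficient attack.
- *Simple components:* all randomness is diagonal, over a small alphabet.

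Do, Gan, Nguyen and Tran [1] showed that a random diagonal matrix followed by a flat transform is incoherent with any fixed basis. The construction we study can be viewed as a cascade of theirs, without subsampling and with complex phases:
$$U_\ell=R_\ell FR_{\ell-1}\cdots FR_1 .$$
Here:

- $F$ is the unitary Fourier matrix of an abelian group $G$ of order $N$. For $G=\mathbb Z_2^n$ it is the Hadamard transform.
- The $R_j$ are diagonal, and all their diagonal entries are independent uniform $q$th roots of unity, with $q\ge3$.

Our main result, Theorem IV.1, is
$$\mathrm{Adv}^{\rm fwd}_t(U_3)=O(t^{5/2}/\sqrt N),\qquad \mathrm{Adv}^{\rm str}_t(U_4)=O(t^{5/2}/\sqrt N).$$

The proof has three steps:

1. *Idealize.* A Haar unitary behaves like an oracle that stores an input–output pair $(z,y)$ for each query.
2. *Decode.* Three layers store only net counts of the inputs, net counts of the outputs, and the differences $y-z$. These data generically determine the pairs, provided no $z$ is repeated.
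3. *Pre-randomize.* One more factor $FR$ prevents repetitions of $z$. This resembles the incoherence principle of [1], with the oracle's memory in place of a signal.

Section III develops these ingredients, and Section IV proves security. Section V gives matching attacks. Section VI discusses cost and related work.

### B. Notations

Write $F_{wz}=\chi(w,z)/\sqrt N$, where $\chi$ is a symmetric nondegenerate bicharacter of $G$. Then $F^2$ is the permutation $z\mapsto-z$. Let
$$W=R_{\rm out}F^\dagger R_{\rm mid}FR_{\rm in},$$
with independent randomizers whose entries are $r_{\rm out}(y),r_{\rm mid}(w),r_{\rm in}(z)$. In distribution,
$$U_3=F^2W,\qquad U_4=F^2WFR_1,\qquad W^T=W.\tag{1}$$
A fixed unitary factor does not change any advantage, so we drop $F^2$.

A *type* $\kappa$ consists of a sign $\sigma=\pm1$ and a *side*, which names the index of $U_{yz}$ used as input. The types $(+,z),(-,z),(+,y),(-,y)$ correspond to $U^\kappa=U,\bar U,U^T,U^\dagger$. Reversing both sign and side gives $\kappa^*$, so $U^{\kappa^*}=(U^\kappa)^\dagger$. We prove norm inequalities one type at a time. They are trivial for the query $I$, and they pass to controlled queries by Minkowski's inequality.

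An *edge* is a triple $e=(\sigma,y,z)$ with $y,z\in G$. Its *label* is $(\sigma,y-z)$. A *configuration* $C$ is a finite multiset of edges. We write $Z(C)$ for its set of $z$-ends and $S(C)$ for its set of differences $y-z$. The vectors $|C\rangle$ form the orthonormal basis of a bosonic Fock space, with
$$a_e^\dagger|C\rangle=\sqrt{m+1}\,|C+e\rangle$$
when $e$ occurs $m$ times in $C$. Equivalently, each edge carries a $y$-register and a $z$-register, and states are symmetric under permuting edges of equal sign.

For a projector $\Pi$, put $\Pi^\perp=I-\Pi$. All implied constants are absolute. Set
$$\delta=\sqrt{t/N},\qquad \eta=t\delta .$$
We assume $1\le t^5\le cN$ for a small constant $c$, since otherwise the main bounds are trivial. Operator norms on the Fock space refer to inputs with at most $t+1$ edges.

## III. Collision Analysis

### A. Ideal Oracle Analysis

Fix a type $\kappa$ of sign $\sigma$. Let $e(u,v)$ be the edge of sign $\sigma$ with end $u$ on the input side and end $v$ on the other side. Let $a_{uv}$ annihilate this edge, and let $b_{uv}$ annihilate the edge with the same ends and the opposite sign. Define
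$$L=L_\kappa=\frac1{\sqrt N}\sum_{u,v}|v\rangle\langle u|\otimes a_{uv}^\dagger,\qquad K=L_{\kappa^*}=\frac1{\sqrt N}\sum_{u,v}|u\rangle\langle v|\otimes b_{uv}^\dagger,$$
$$V=V_\kappa=L(I-KK^\dagger)+(I-LL^\dagger)K^\dagger .$$
This is a bosonic version of the path-recording oracle of [4], [5].

Let $\Omega=N^{-1/2}\sum_x|x,x\rangle$. For each pair of edges of opposite sign and each side, consider the projector onto $\Omega$ on their two registers of that side. Let $\Lambda$ be the sum of these projectors. In terms of annihilation operators,
$$\|\Lambda^{1/2}\psi\|^2=\frac1N\sum_{u,u'}\|T_{uu'}\psi\|^2+\frac1N\sum_{v,v'}\|T'_{vv'}\psi\|^2,\tag{2}$$
where $T_{uu'}=\sum_va_{uv}b_{u'v}$ and $T'_{vv'}=\sum_ua_{uv}b_{uv'}$. Call $\psi$ *traceless* if $\Lambda\psi=0$, and let $P$ project onto the traceless vectors.

**Lemma III.1.** *We have $\|L^\dagger L-I\|=O(\delta^2)$ and $\|V\|\le1+O(\delta^2)$. If $\psi$ is traceless with at most $t$ edges, $\phi=K^\dagger\psi$ and $\xi=\psi-K\phi$, then*
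$$L^\dagger\phi=0,\qquad V\psi=L\xi+\phi,$$
$$\|K^\dagger\xi\|=O(\delta^2)\|\psi\|,\qquad \|P^\perp V\psi\|=O(\delta)\|\psi\|.$$

*Proof.* The commutation relations give
$$L^\dagger L-I=\frac1N\sum_{u,u',v}|u'\rangle\langle u|\otimes a^\dagger_{uv}a_{u'v}.\tag{3}$$
The right side is $1/N$ times a sum of swaps, one for each edge of sign $\sigma$. This proves the first bound, which also applies to $K$.

For any unit vector $\psi$, define $\phi$ and $\xi$ as in the statement. Then $V\psi=L\xi+(I-LL^\dagger)\phi$ and
$$\|\xi\|^2=1-2\|\phi\|^2+\|K\phi\|^2=1-\|\phi\|^2+O(\delta^2).$$
Also $\|I-LL^\dagger\|\le1$ and $\|L^\dagger(I-LL^\dagger)\|=O(\delta^2)$. Expanding the square gives $\|V\psi\|^2\le1+O(\delta^2)$. The bound on $K^\dagger\xi$ follows from $K^\dagger\xi=(I-K^\dagger K)\phi$.

Now let $\psi$ be traceless. Annihilation operators commute, so $\phi$ is traceless. Moreover,
$$L^\dagger\phi=N^{-1}\sum_{u,u'}(|u\rangle\langle u'|\otimes T_{uu'})\psi=0,$$
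which gives $V\psi=L\xi+\phi$.

For the last bound, compute
$$[T_{uu'},L]=N^{-1/2}\sum_v|v\rangle\langle u|\otimes b_{u'v},\qquad [T'_{vv'},L]=|v\rangle\langle v'|K^\dagger .$$
Substituting in (2) gives, for every $\zeta$,
$$\|\Lambda^{1/2}L\zeta\|\le2\|\Lambda^{1/2}\zeta\|+\|K^\dagger\zeta\|+O(\delta)\|\zeta\|.$$
Apply this first to $\phi$, with $L$ and $K$ exchanged. It gives $\|\Lambda^{1/2}\xi\|=\|\Lambda^{1/2}K\phi\|=O(\delta)$. Applying it next to $\xi$ gives $\|\Lambda^{1/2}V\psi\|=O(\delta)$.

It remains to show $P^\perp\preceq2\Lambda$, for which we use the standard argument of [9]. Two distinct projectors $E,E'$ in the sum $\Lambda$ either act on disjoint registers or share one register. In the first case $EE'\succeq0$. In the second, $\|EE'\|=1/N$, so $EE'+E'E\succeq-(E+E')/N$. Each projector overlaps at most $t$ others. Hence $\Lambda^2\succeq(1-t/N)\Lambda$, and every nonzero eigenvalue of $\Lambda$ is at least $1/2$. ∎

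**Definition III.1.** The *ideal run* of $\mathcal A$ is
$$\psi_0=A_0|0\rangle\otimes|\varnothing\rangle,\qquad \psi_j=A_jPV\psi_{j-1},$$
where $V$ is controlled on the type register and is the identity for the query $I$. Put $p_{\rm id}(\mathcal A)=\|\Pi_{\rm acc}\psi_t\|^2$.

Each $\psi_j$ is traceless, has at most $j$ edges, and has norm at most $1+O(t\delta^2)\le2$.

For unitaries $M',M$, let $\mathcal A[M',M]$ be the algorithm that, given $U$, runs $\mathcal A$ on $M'UM$. It uses the same number and types of queries. Let $\Gamma(M',M)$ act on the $(y,z)$ registers of each positive edge by $M'^T\otimes M$, and on those of each negative edge by the complex conjugate.

**Lemma III.2.** *The ideal states of $\mathcal A[M',M]$ are $\Gamma(M',M)\psi_j$, up to unitaries on the algorithm's registers. Moreover $p_{\rm id}(\mathcal A[M',M])=p_{\rm id}(\mathcal A)$.*

*Proof.* Write $(M'UM)^\kappa=M'_\kappa U^\kappa M_\kappa$ in the natural way. By definition, $\Gamma L_\kappa\Gamma^\dagger=M'_\kappa L_\kappa M_\kappa$. Since $M'_{\kappa^*}=M_\kappa^\dagger$ and $M_{\kappa^*}=M_\kappa'^\dagger$, it follows that $\Gamma V_\kappa\Gamma^\dagger=M'_\kappa V_\kappa M_\kappa$.

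The operator $\Gamma$ fixes $|\varnothing\rangle$ and commutes with every $A_j$. It commutes with $P$ because $(M\otimes\bar M)\Omega=\Omega$ for every unitary $M$. The intermediate factors $\Gamma^\dagger\Gamma$ therefore cancel, and the final state is exactly $\Gamma\psi_t$. ∎

**Lemma III.3.** *Let $\Pi_{\mathcal C}$ project onto a family $\mathcal C$ of configurations. Suppose that for every $u$ and every $C\in\mathcal C$ with at most $t+1$ edges, at most $m$ values of $v$ satisfy $C+e(u,v)\notin\mathcal C$. Then*
$$\|\Pi_{\mathcal C}^\perp L\Pi_{\mathcal C}\|^2\le m/N+O(\delta^2).$$

*Proof.* Let $Y=\Pi_{\mathcal C}^\perp L\Pi_{\mathcal C}$. In the basis $|u,C\rangle$, the matrix $Y^\dagger Y$ is nonnegative and is bounded entrywise by $(m/N)I$ plus the nonnegative matrix (3). The operator norm is monotone on entrywise nonnegative matrices. ∎

### B. Incoherence Analysis

Call a configuration *separated* if its edges have distinct $z$-ends. Let $\Pi_s$ be the corresponding projector.

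**Theorem III.1.**

*(a) If $\psi$ is traceless with at most $t$ edges and $R$ is an independent randomizer, then*
$$\mathbb E_R\|\Pi_s^\perp\Gamma(I,FR)\psi\|^2\le (t^2/N)\|\psi\|^2.$$

*(b) If all nontrivial queries of $\mathcal A$ have side $y$, then $\|\Pi_s^\perp\psi_j\|=O(\eta)$ for every $j\le t$.*

*Proof.* (a) Let $Q=\sum_z|z,z\rangle\langle z,z|$. Then $\Pi_s^\perp$ is at most the sum of $Q$ over all pairs of $z$-registers. Conjugate one such term by $\Gamma$ and average over $R$. Since $|F_{zx}|^2=1/N$, each resulting matrix entry has modulus at most $1/N$. Since $q\ge3$, a product of two phases and two conjugate phases has mean zero unless they cancel in pairs.

If the two edges have equal signs, only entries connecting $(x_1,x_2)$ to itself or to $(x_2,x_1)$ survive. The averaged operator then has norm at most $2/N$.

If the signs are opposite, the surviving entries are the diagonal ones and those connecting $(x,x)$ to $(x',x')$. All equal $1/N$, so the averaged operator is
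$$(I-Q)/N+|\Omega\rangle\langle\Omega|.$$
The last term annihilates $\psi$. Summing over at most $t^2/2$ pairs proves (a).

(b) Lemma III.3 with $m=t+1$ gives $\|\Pi_s^\perp L\Pi_s\|=O(\delta)$. The operators $L^\dagger$ and $K^\dagger$ delete an edge, and $KK^\dagger$ changes no $z$-end. All three preserve the range of $\Pi_s$, so $\|\Pi_s^\perp V\Pi_s\|=O(\delta)$. By Lemma III.1,
$$\|\Pi_s^\perp\psi_j\|\le(1+O(\delta^2))\|\Pi_s^\perp\psi_{j-1}\|+O(\delta).$$
Iterating gives $O(t\delta)$. ∎

*Remark III.1.* The equal-sign computation in (a) appears in [10]. The role of $\Omega$ for opposite signs was observed for unitary 2-designs in [4].

### C. Decodability Analysis

**Definition III.2.** The *record* of $C$ is
$$\mathrm{rec}(C)=\Big(\sum_{(\sigma,y,z)\in C}\sigma\mathbf 1_z,\ \sum_{(\sigma,y,z)\in C}\sigma\mathbf 1_y,\ \text{the multiset of labels of }C\Big).$$
The first two components lie in $\mathbb Z_q^G$. We call them the *$z$-charge* and the *$y$-charge*.

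**Definition III.3.** An edge $(\sigma,y,z)$ is *new* over a configuration $B$ if at least one of the following holds:

1. $y\notin(Z(B)\cup\{z\})+S(B)$;
2. $y-z\notin Z(B)+S(B)-Z(B)$.

A configuration is *generic* if its edges can be ordered so that each is new over its predecessors. It is *good* if it is generic and separated. The corresponding projectors are $\Pi_g$ and $\Pi=\Pi_g\Pi_s$.

The edges of a generic configuration have distinct differences $y-z$. Deleting edges preserves genericity, so $\Pi_gL\Pi_g^\perp=0$.

For fixed $z$, condition 1 excludes $O(t^2)$ values of $y$. For fixed $y$, condition 2 excludes $O(t^3)$ values of $z$. Lemma III.3 therefore gives, for every type,
$$\|[\Pi_g,L_\kappa]\|=\|\Pi_g^\perp L_\kappa\Pi_g\|=O(\eta).\tag{4}$$

**Theorem III.2.** *If $C$ is good and $C'$ is any configuration with the same record, then $C'=C$.*

*Proof.* We use induction on $k=|C|$, the case $k=0$ being clear. The labels show that $|C'|=k$. The $z$-charge has $k$ nonzero entries, so $C'$ is separated and has the same $z$-ends as $C$. These ends carry the same signs, because $q\ge3$.

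Let $e=(\sigma,y,z)$ be the last edge in a generic ordering of $C$. Put $s=y-z$ and $B=C-e$. It suffices to prove $e\in C'$, since we may then delete $e$ from both configurations.

Suppose not. The edge $g\in C'$ with label $(\sigma,s)$ then has a $z$-end $z'\in Z(B)$. Its $y$-end is $y'=z'+s\ne y$.

*Case 1: condition 1 holds.* No edge of $B$ ends at $y$, so $C$ has $y$-charge $\sigma$ there. Every edge of $C'$ other than $g$ has its $y$-end in $(Z(B)\cup\{z\})+S(B)$. Thus no edge of $C'$ ends at $y$, a contradiction.

*Case 2: condition 2 holds.* Then $y'\notin Z(B)+S(B)$, so no edge of $C$ ends at $y'$. In $C'$, the edges ending at $y'$ are $g$ and possibly the edge with $z$-end $z$. Both have sign $\sigma$. The charge at $y'$ is therefore $\sigma$ or $2\sigma$, which is nonzero modulo $q$. This is again a contradiction. ∎

## IV. Security Analysis

### A. Assumptions for Security Analysis

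The algorithm is computationally unbounded, and its queries may be adaptive and entangled with its workspace. The randomizers are sampled once and used in every query. The group $G$ and the integer $q\ge3$ are arbitrary.

### B. Theoretical Results

**Theorem IV.1.** *For all $t\ge1$,*
$$\mathrm{Adv}^{\rm fwd}_t(U_3)=O\!\left(\frac{t^{5/2}}{\sqrt N}\right),\qquad \mathrm{Adv}^{\rm str}_t(U_4)=O\!\left(\frac{t^{5/2}}{\sqrt N}\right).$$

*Proof.* We first purify $W$. The environment has two charge registers with basis $\mathbb Z_q^G$, and a Fock space with modes $\alpha_{\sigma,w}$ for $\sigma=\pm1$ and $w\in G$. It starts with zero charges and no particles.

Replace $r_{\rm in}(z)$ by the unitary that adds $\mathbf 1_z$ to the first charge. Replace $r_{\rm out}(y)$ by the unitary that adds $\mathbf 1_y$ to the second. Replace $r_{\rm mid}(w)$ by the unitary on the two modes at $w$ that cycles
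$$|0,0\rangle\to|1,0\rangle\to\cdots\to|q-2,0\rangle\to|0,1\rangle\to|0,0\rangle$$
and fixes all other occupation states.

These unitaries commute. In the initial state, their joint spectral distribution is that of independent uniform $q$th roots of unity. The resulting unitary queries $\widetilde W=\widetilde W_\kappa$ therefore reproduce $p(\mathcal A;W)$ exactly, and $\widetilde W_{\kappa^*}=\widetilde W_\kappa^\dagger$.

Fix $\kappa$. Put $\theta=1$ for side $z$ and $\theta=-1$ for side $y$. Let $r$ be the phase on the input side, let $\Delta=\sum_u|u\rangle\langle u|\otimes r(u)^\sigma$, and define $\Delta'$ likewise on the output side. Then
$$\widetilde W=\Delta'\Big(\sum_w\pi_w\otimes r_{\rm mid}(w)^\sigma\Big)\Delta,\qquad \langle v|\pi_w|u\rangle=\frac{\chi(w,\theta\sigma(u-v))}N .$$
The $\pi_w$ are orthogonal projectors that sum to $I$. Let $n_w$ count the particles in the two modes at $w$, and define
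$$\widetilde L=\Delta'\Big(\sum_w\pi_w\otimes\alpha^\dagger_{\sigma,w}\Big)\Delta,\qquad X=\Delta^\dagger\Big(\sum_w\pi_w\otimes n_w\Big)\Delta .$$
The operators $r_{\rm mid}(w)^\sigma$ and $\alpha_{\sigma,w}^\dagger$ agree when $n_w=0$. Also $\alpha_{\sigma,w}\alpha_{\sigma,w}^\dagger\preceq I+n_w$. Hence, for every $\beta$ with finitely many particles,
$$\|(\widetilde W-\widetilde L)\beta\|^2\le9\langle\beta,X\beta\rangle,\qquad \|\widetilde L\beta\|^2\le\|\beta\|^2+\langle\beta,X\beta\rangle.\tag{5}$$

Pass to the Fourier modes $c^\dagger_{\tau,s}=N^{-1/2}\sum_w\chi(w,-\tau s)\alpha^\dagger_{\tau,w}$. Writing $e(u,v)=(\sigma,y,z)$, orthogonality of characters gives
$$\langle v|\widetilde L|u\rangle=N^{-1/2}\,r_{\rm out}(y)^\sigma r_{\rm in}(z)^\sigma c^\dagger_{\sigma,y-z},\tag{6}$$
$$\langle u'|X|u\rangle=\frac1N\,r(u)^\sigma r(u')^{-\sigma}\sum_{\tau,s}c^\dagger_{\tau,\,s+\theta\sigma\tau(u'-u)}\,c_{\tau,s}.\tag{7}$$

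A record names a basis vector of the environment, with its labels read as occupations of the modes $c_{\tau,s}$. Define $J|C\rangle=|\mathrm{rec}(C)\rangle$ for good $C$, and $J|C\rangle=0$ otherwise.

By (6), $\widetilde L$ updates a record exactly as adding the edge $e(u,v)$ does. By Theorem III.2, $\mathrm{rec}(C+e)$ is the record of a good configuration only if $C+e$ is itself good. In that case all bosonic factors equal 1. Thus
$$J^\dagger J=\Pi,\qquad J^\dagger\widetilde LJ=\Pi L\Pi.\tag{8}$$

Let $\Theta$ project onto the vectors $|u,C\rangle$ for which $C$ is separated and, if the side is $z$, also $u\notin Z(C)$. Three lemmas now compare the real and ideal queries. The first bounds the occupation of the site that a query visits.

**Lemma IV.1.** *If $\zeta=\Pi_g\Theta\zeta$ has at most $t$ edges, then*
$$\langle J\zeta,XJ\zeta\rangle\le\|K^\dagger\zeta\|^2+O(\eta^2)\|\zeta\|^2.$$

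*Proof.* Consider the entry of $J^\dagger XJ$ from $|u,C\rangle$ to $|u',C'\rangle$, both in the range of $\Pi_g\Theta$. By (7), it is $1/N$ times the number of edges $e\in C$ for which the following move turns $\mathrm{rec}(C)$ into $\mathrm{rec}(C')$:

- add $\sigma(\mathbf 1_u-\mathbf 1_{u'})$ to the charge on the input side;
- replace the label $(\tau,s)$ of $e$ by $(\tau,s')$, where $s'=s+\theta\sigma\tau(u'-u)$.

Given $u,C,e,u'$, there is at most one such $C'$.

*Side $z$.* The configuration $C'$ has zero $z$-charge at $u'$. If $u'\ne u$, then $C$ has charge $\sigma$ there, so $u'\in Z(C)$. Every column sum is thus at most $t(t+1)/N$. Schur's test (see the Appendix) proves the claim.

*Side $y$.* Call $e$ *matched* if it has sign $-\sigma$ and $y$-end $u$. For a matched edge, the move gives the record obtained by moving the $y$-end of $e$ to $u'$. By Theorem III.2, the matched terms form exactly the compression of
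$$KK^\dagger=\frac1N\sum_{u,u',v}|u'\rangle\langle u|\otimes b^\dagger_{u'v}b_{uv}$$
to good configurations.

We claim that a contributing unmatched edge forces $u'\in\{u\}\cup(Z(C)+S(C))$. Suppose $u'$ lies outside this set. Then $C'$ has $y$-charge $-\sigma$ at $u'$. The $z$-charge is unchanged, so $Z(C')=Z(C)$. Every edge of $C'$ with an unchanged label therefore has its $y$-end in $Z(C)+S(C)$.

It follows that exactly one edge of $C'$ ends at $u'$, namely the one labelled $(\tau,s')$. Hence $\tau=-\sigma$, and its $z$-end is $u'-s'=u-s$. Replacing this edge by $(-\sigma,u,u-s)$ gives a configuration with record $\mathrm{rec}(C)$. By Theorem III.2 that configuration is $C$. Labels in $C$ are distinct, so $e=(-\sigma,u,u-s)$ is matched. This proves the claim.

The unmatched terms form a Hermitian matrix, since it is a difference of two Hermitian matrices. Its entries are nonnegative and its column sums are at most $t(t^2+1)/N=O(\eta^2)$. Schur's test finishes the proof. ∎

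The second lemma treats queries that create an edge.

**Lemma IV.2.** *If $\xi$ has at most $t$ edges, then*
$$\|\widetilde WJ\xi-JL\xi\|=O\big(\|K^\dagger\xi\|+\|\Pi_s^\perp L\xi\|+\eta\|\xi\|\big).$$

*Proof.* We have $\Pi_sL\Theta^\perp=0$. The operator $\Pi_s^\perp L\Theta$ vanishes for side $z$, and has norm $O(\delta)$ for side $y$ by Lemma III.3. Since $L$ is nearly isometric,
$$\|\Theta^\perp\xi\|\le2\|\Pi_s^\perp L\Theta^\perp\xi\|\le2\|\Pi_s^\perp L\xi\|+O(\delta)\|\xi\|.$$

Put $\zeta=\Pi_g\Theta\xi$. Then $J\Theta\xi=J\zeta$ and $JL\Theta\xi=JL\zeta$. By (4),
$$\|K^\dagger\zeta\|\le\|K^\dagger\xi\|+2\|\Theta^\perp\xi\|+O(\eta)\|\xi\|.$$
It therefore suffices to bound $\|\widetilde WJ\zeta-JL\zeta\|$ by $O(\|K^\dagger\zeta\|+\eta\|\zeta\|)$.

The estimate for $\Pi_s^\perp L\Theta$, together with (4), gives $\|\Pi^\perp L\zeta\|=O(\eta)\|\zeta\|$. Hence $\|\Pi L\zeta\|^2\ge(1-O(\eta^2))\|\zeta\|^2$. Using (8) and then (5),
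$$\|\widetilde LJ\zeta-JL\zeta\|^2=\|\widetilde LJ\zeta\|^2-\|\Pi L\zeta\|^2\le\langle J\zeta,XJ\zeta\rangle+O(\eta^2)\|\zeta\|^2.$$
Now apply the first inequality of (5) and Lemma IV.1. ∎

The third lemma treats general queries. A query that deletes an edge is handled as the inverse of one that creates it.

**Lemma IV.3.** *If $\psi$ is traceless with at most $t$ edges, then $\|\widetilde WJ\psi-JV\psi\|=O(b)$, where*
$$b=\|\Pi_s^\perp\psi\|+\|\Pi_s^\perp V\psi\|+\eta\|\psi\|.$$

*Proof.* Take $\phi,\xi$ from Lemma III.1. Deleting an edge preserves separation. Each of the following vectors, in turn, therefore has a component of norm $O(b)$ in the range of $\Pi_s^\perp$:
$$\phi=K^\dagger\psi,\qquad L\xi=V\psi-\phi,\qquad \xi=L^\dagger(L\xi)+(I-L^\dagger L)\xi,\qquad K\phi=\psi-\xi .$$
Lemma IV.2 for $(\kappa,\xi)$ gives $\|\widetilde WJ\xi-JL\xi\|=O(b)$. Since $L^\dagger\phi=0$, the same lemma for $(\kappa^*,\phi)$ gives $\|\widetilde W^\dagger J\phi-JK\phi\|=O(b)$.

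As $\widetilde W$ is unitary, $\widetilde WJ\psi=\widetilde WJ\xi+\widetilde WJK\phi$ is within $O(b)$ of $JL\xi+J\phi=JV\psi$. ∎

We return to the theorem. Let $\beta_t$ be the final state of the purified run with oracle $W$. The contraction $J$ commutes with each $A_j$. Summing the errors in Lemma IV.3, and using $\|P^\perp V\psi_{j-1}\|=O(\delta)$, gives
$$\|\beta_t-J\psi_t\|=O(\varepsilon),\qquad \varepsilon=t\eta+\sum_{j=1}^t\|\Pi_s^\perp\psi_j\|.$$
Since $\|\beta_t\|=1$, it follows that $\|\Pi^\perp\psi_t\|^2=\|\psi_t\|^2-\|J\psi_t\|^2=O(\varepsilon)$. Also
$$p_{\rm id}(\mathcal A)=\|\Pi_{\rm acc}J\psi_t\|^2+\|\Pi_{\rm acc}\Pi^\perp\psi_t\|^2.$$
We conclude that, for every algorithm,
$$|p(\mathcal A;W)-p_{\rm id}(\mathcal A)|=O(\varepsilon).\tag{9}$$

*Four layers.* Fix $R_1$ and apply (9) to $\mathcal A[I,FR_1]$. By Lemma III.2, its ideal acceptance probability is $p_{\rm id}(\mathcal A)$. By the same lemma and Theorem III.1(a), the average of $\varepsilon$ over $R_1$ is $O(t\eta+t^2/\sqrt N)=O(t\eta)$. Hence
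$$|p(\mathcal A;WFR_1)-p_{\rm id}(\mathcal A)|=O(t\eta)\tag{10}$$
for every $\mathcal A$.

Apply (10) to $\mathcal A[M',I]$ and average over an independent Haar unitary $M'$. The product $M'WFR_1$ is Haar distributed, so $|p(\mathcal A;\mathrm{Haar})-p_{\rm id}(\mathcal A)|=O(t\eta)$. The triangle inequality proves the bound for $U_4$.

*Three layers.* Both $W$ and Haar measure are invariant in distribution under transposition. We may thus replace queries to $U,\bar U$ by queries to $U^T,U^\dagger$, which have side $y$. For such algorithms, Theorem III.1(b) gives $\varepsilon=O(t\eta)$ in (9). This class is closed under $\mathcal A\mapsto\mathcal A[M',I]$, so the same Haar averaging proves the bound for $U_3$. ∎

**Corollary IV.1.** *Let $G=\mathbb Z_2^n$, and let $q=4$ or $q=2^n$. Generate the phases with independently keyed quantum-secure pseudorandom functions. Then $U_3$ is a PRU, and $U_4$ is a strong PRU against all queries of Definition I.1.*

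*Proof.* A query of any type can be implemented with two calls to each function: compute its value, apply the phase, and uncompute. Replacing the functions by random ones therefore changes an efficient algorithm's acceptance probability negligibly. Theorem IV.1 then applies with $t=\mathrm{poly}(n)$. ∎

*Remark IV.1.* Such functions exist if quantum-secure one-way functions do [11]. The choice $q=2^n$ is the construction of [2], up to a public Hadamard transform at one end.

*Remark IV.2.* The acceptance probability has degree at most $2t$ in the phases of each layer and their conjugates. Theorem IV.1 thus holds with $2t$-wise independent phases, which gives unconditional adaptive designs. In $U_4$, the layer $R_1$ enters only through Theorem III.1(a), so four-wise independence suffices for it. Naor and Reingold [12] made a similar saving for Feistel networks.

## V. Distinguishing Experiments

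Both layer counts are optimal. The attacks below use a constant number of uncontrolled queries, and they are efficient for $G=\mathbb Z_2^n$. A single layer is diagonal and is trivially distinguishable.

### A. Two Layers with Forward Queries

**Theorem V.1.** *Two parallel queries to $U_2$ distinguish it from a Haar unitary with advantage at least $\frac14-\frac1{2N+2}$.*

*Proof.* Fix $x\neq0$. Apply $U\otimes U$ to $(|0,x\rangle+|x,0\rangle)/\sqrt2$ and measure $(y_1,y_2)$. Put $h=\operatorname{Re}\chi(y_1-y_2,x)$, and accept with probability $(1+h)/2$.

Under the uniform distribution on pairs, $\mathbb Eh=0$ and $\mathbb Eh^2\ge1/2$. For $U=U_2$, the outcome $(y_1,y_2)$ has probability $(1+h)/N^2$, whatever the phases are. The test accepts with probability $(1+\mathbb Eh^2)/2\ge3/4$.

For Haar $U$, the averaged state is maximally mixed on the symmetric subspace. The outcome has probability $(1+\mathbf 1[y_1=y_2])/(N(N+1))$, so the test accepts with probability $\frac12+\frac1{2N+2}$. ∎

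### B. Three Layers with Inverse Queries

**Theorem V.2.** *Six queries to $U_3$ and $U_3^\dagger$ distinguish it from a Haar unitary with advantage $1-o(1)$ as $N\to\infty$.*

*Proof.* By (1), it suffices to treat $W$. Choose distinct nonzero $a,b\in G$. Let $D_a=\mathrm{diag}(\chi(a,x))_{x\in G}$ and $U^{[a]}=D_aUD_a^\dagger$, and put
$$\omega(U)=U^{[a]}U^\dagger U^{[b]}\big(U^{[b]}U^\dagger U^{[a]}\big)^\dagger.$$
Apply $\omega(U)$ to one half of $\Omega$ and test whether the result is $\Omega$. The acceptance probability is $|\operatorname{tr}\omega(U)/N|^2$.

The matrix $T=F^\dagger R_{\rm mid}F$ is a convolution on $G$. So are $T^\dagger$, $T^{[a]}$ and $T^{[b]}$, and convolutions commute. Consequently
$$W^{[a]}W^\dagger W^{[b]}=R_{\rm out}T^{[a]}T^\dagger T^{[b]}R_{\rm in}$$
is symmetric in $a$ and $b$. Thus $\omega(W)=I$, and the test always accepts.

For general $U$,
$$\operatorname{tr}\omega(U)=\operatorname{tr}\big(D_{a-b}\,UD_{-a}U^\dagger\,D_b\,UD_{a-b}U^\dagger\,D_{-a}\,UD_bU^\dagger\big).$$
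All six diagonal matrices have trace zero. By asymptotic freeness (see the Appendix), the acceptance probability for Haar $U$ tends to zero. ∎

*Remark V.1.* The condition $q\ge3$ is also sharp for the Hadamard transform. With $q=2$ every $U_\ell$ is real, and real ensembles are not PRUs [13].

## VI. Discussion and Conclusion

### A. Complexity Discussion

On $n$ qubits, the forward-secure construction uses three pseudorandom phase layers and two layers of Hadamard gates. Strong security costs one more Hadamard layer and one four-wise independent phase layer. Neither construction needs a pseudorandom permutation or a random Clifford circuit. The table gives the complete classification.

| Phase layers | Queries to $U$ | Queries to $U$ and $U^\dagger$ |
|---|---|---|
| At most 2 | Insecure | Insecure |
| 3 | Secure, also with $\bar U$ | Insecure |
| At least 4 | Secure | Secure, also with $\bar U$ and $U^T$ |

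Further independent layers cannot increase the advantage, because an algorithm can simulate them.

### B. Relationship with Other Related Works

The closest work is [7], which first proved the Ji–Liu–Song conjecture. Its five-layer construction is also shown to be secure in the presence of powerful auxiliary oracles, a setting we do not consider. Our contribution is security with three and four layers, together with matching attacks.

Alternating diagonal unitaries were studied as designs by Nakata, Hirche, Koashi and Winter [14], and a related PRU candidate appears in [15]. Du, Cheng and Ma [16] prove a sharper moment bound for three layers with continuous phases.

The forward part of Theorem IV.1 cannot be obtained by showing that $U_3$ is a design with small relative error. For $a\ne0$ we have $\mathbb E|W_{00}W_{aa}|^2=(2-1/N)/N^2$, whereas the Haar value is $1/(N^2-1)$.

Raza, Eisert and Fefferman [10] rule out a small-alphabet variant of the conjecture, with phases $e^{2\pi if(x)/N}$ and $f$ of small range. Those phases lie on a short arc. Ours are equally spaced around the circle, so the obstruction does not apply.

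Several ideas in the proof are borrowed:

- Purifying a random function in order to record queries is due to Zhandry [17]. A bosonic form of this idea appears in [18].
- The formula for $V$, its unitary covariance, and the Haar averaging after (10) come from [4]. The extension to four query types follows [5].
- The middle factor of $W$ is a random convolution in the sense of Romberg [19].

The new ingredients are the decoding statement of Theorem III.2 and the comparison of the two oracles in Lemmas IV.1–IV.3.

Our bound is nontrivial up to order $N^{1/5}$ queries, and we do not claim that this exponent is optimal. Larger query bounds are known for other constructions, against non-adaptive queries [20] or with fixed unitaries that are not efficiently implementable [21]. The exact query thresholds of three and four layers remain open.

## Appendix

**Schur's Test.** *The operator norm of a Hermitian matrix is at most its largest absolute column sum.*

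**Asymptotic Freeness** [22], [23]. *Fix $m\ge1$. For each $N$, let $B_1,\dots,B_{2m}$ be deterministic $N\times N$ unitaries of trace zero, and let $U$ be Haar distributed. Then, as $N\to\infty$,*
$$\mathbb E\Big|\frac1N\operatorname{tr}\big(B_1UB_2U^\dagger\cdots B_{2m-1}UB_{2m}U^\dagger\big)\Big|^2\to0.$$
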